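\documentclass[11pt,leqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry, hyperref}

\theoremstyle{plain}
\newcounter{theoremintro}
\newtheorem{introtheorem}[theoremintro]{Theorem}
\newtheorem{introcorollary}[theoremintro]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\hill}{\mathcal{H}}
\newcommand{\s}[1]{\langle #1 \rangle}

\begin{document}

\title[Polynomial growth at the edge of Cowling's strip]{An elementary proof of polynomial growth for representations of $\Sp(n,1)$ at the edge of Cowling's strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

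\subjclass[2020]{Primary 22E46}
\keywords{Sp(n, 1), Spherical principal series, Slow exponential growth representations}

\begin{abstract}
Julg and Nishikawa proved that for $\re(s)=1$, the spherical principal series $\rho_s$ of $\Sp(n,1)$ has slow exponential growth on the critical Sobolev space $\hill^{Q/2}(G/P)$. We give a short proof which uses only the chain rule and spherical harmonics. It shows that the growth is in fact polynomial, with the same dependence on $\im(s)$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G=\Sp(n,1)$ with $n\geq2$, let $P$ be a minimal parabolic subgroup, and put $Q=4n+2$. The spherical principal series of $G$ acts on $C^\infty(G/P)$ by
\[
\rho_s(g)f=\lambda_g^{(Q/2)(1-s)}\,f\circ g^{-1}\qquad(s\in\C),
\]
where $\lambda_g^Q$ is the Jacobian of $g^{-1}$. We measure its growth on the Sobolev spaces $\hill^\alpha(G/P)$ of the sub-Laplacian, in terms of the displacement $l(g)$ of the origin of quaternionic hyperbolic space.

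Cowling discovered that $\rho_s$ can be made uniformly bounded whenever $|\re(s)|<1$ \cite{Cowling}. By the work of Astengo, Cowling and Di Blasio \cite{ACD}, the space $\hill^{\alpha}(G/P)$ with $\alpha=(Q/2)\re(s)$ serves this purpose. Boucher and \v{S}pakula \cite{BS} have an analogue for hyperbolic groups, with Sobolev exponents in $(0,1)$ and below the critical value.

Julg's approach to the Baum--Connes conjecture with coefficients for $G$ \cite{Julg19} needs a bound which persists as $s$ tends to $1$. Julg and Nishikawa \cite{JN} supplied it by treating the critical exponent $\alpha=Q/2$. Their main theorem says that for every $\epsilon>0$,
\begin{equation}\label{eq_JN}\tag{$\ast$}
\|\rho_s(g)\|_{\hill^{Q/2}\to\hill^{Q/2}}\leq C(\epsilon)\,e^{\epsilon l(g)}(1+|\im(s)|)^{Q/2}\qquad(\re(s)=1,\ g\in G).
\end{equation}
Their proof first obtains linear growth at $s=1$, from the Heisenberg pseudodifferential calculus and Cowling's theorem for a non-spherical principal series (see \cite{N20}). It then localizes, passes to the nilpotent group by the Cayley transform, and applies a multiplier theorem of \cite{ACD}. This last step requires estimates for the derivatives of $\lambda_g$ which are uniform as $g\to\infty$.

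We prove the following stronger form of \eqref{eq_JN} without any of these tools.

\begin{introtheorem}[See Theorem \ref{thm_main}]
There is $C>0$, depending only on $n$, such that
\[
\|\rho_s(g)\|_{\hill^{Q/2}\to\hill^{Q/2}}\leq C(1+l(g))^{(Q+1)/2}(1+|\im(s)|)^{Q/2}
\]
whenever $\re(s)=1$ and $g\in G$.
\end{introtheorem}

Interpolation, used as in \cite{JN}, then bounds the homotopy which occurs in Julg's program.

\begin{introcorollary}[See Corollary \ref{cor_main}]
There is $C>0$, depending only on $n$, such that
\[
\|\rho_s(g)\|_{\hill^{(Q/2)s}\to\hill^{(Q/2)s}}\leq C(1+l(g))^{(Q+1)s/2}
\]
whenever $0\leq s\leq1$ and $g\in G$.
\end{introcorollary}

We make no claim that the power of $l(g)$ is optimal. At the single point $s=1$, the linear bound of \cite{JN} is better.

The idea is to differentiate $\lambda_g$ only for $g$ in a fixed compact set. The number $Q/2$ is an integer, and by conformal invariance, the leading term in the horizontal derivative of $\rho_s(g)f$ of order $Q/2$ has $L^2$-norm at most that of the same derivative of $f$. Hence a step of length at most $1$ increases a suitable Sobolev norm by a factor as close to $1$ as we like, up to an error controlled by the $L^2$-norm. We cut a geodesic into such steps and add up the errors. They are small because the $L^2$-norm of $\rho_s(g)f$ grows at most like $\sqrt{1+l(g)}$.

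Iterating an inequality between a strong and a weak norm is the method of Doeblin--Fortet \cite{DF} and Lasota--Yorke \cite{LY} in the theory of transfer operators. That $G$ preserves the Sobolev norms to leading order was already exploited by Julg \cite[Section 2.5]{Julg16}, in pseudodifferential terms. Our $L^2$-bound comes from the frequency splitting familiar from the Brezis--Gallou\"et inequality \cite{BG}. What we add is the observation that these ideas together suffice for \eqref{eq_JN}.

\section{Preliminaries}

Throughout, we put
\[
m=Q/2=2n+1.
\]
The letter $C$ stands for positive constants which depend only on $n$. The only facts we quote, apart from textbook material, are the Jacobian formula \eqref{eq_jac} and the spherical harmonic decomposition \eqref{eq_harm}.

The group $G$ consists of the automorphisms of the right vector space $\Ha^{n+1}$ which preserve the form $\Phi(u,v)=-\bar u_0v_0+\sum_{j\geq1}\bar u_jv_j$. We identify $G/P$ with the unit sphere $S\subset\Ha^n=\R^{4n}$, a point $z\in S$ corresponding to the line through the null vector $\hat z=(1,z)$. The maximal compact subgroup $K=\Sp(1)\times\Sp(n)$ acts transitively on $S$ by isometries. Let $a_t$ act on the coordinates $(u_0,u_n)$ by $\left[\begin{smallmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{smallmatrix}\right]$ and fix the other coordinates. Every $g\in G$ can be written as $ka_tk'$ with $k,k'\in K$ and $t\geq0$, and then $l(g)=t$.

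With $e_0=(1,0,\dots,0)$, the cocycle is
\[
\lambda_g(z)=|\Phi(ge_0,\hat z)|^{-1}.
\]
It equals $1$ for $g\in K$, and $\lambda_{a_t}(z)=|\cosh t-z_n\sinh t|^{-1}$. In particular $\lambda_g\geq e^{-l(g)}$. We write $\|\cdot\|$ for the $L^2$-norm of scalar or vector valued functions with respect to the rotation invariant probability measure on $S$. The Jacobian of $g^{-1}$ is $\lambda_g^Q$ \cite[Proposition 3.1.2]{CCJJV}, so
\begin{equation}\label{eq_jac}
\|\lambda_g^m\,F\circ g^{-1}\|=\|F\|,\qquad\text{and hence}\qquad\|F\circ g^{-1}\|\leq e^{m\,l(g)}\|F\|.
\end{equation}

The horizontal bundle $E\subset TS$ has fibers $E_z=\{v\in\Ha^n\mid z^\ast v=0\}$ and carries the Euclidean metric. Let $X_j$ ($1\leq j\leq4n$) be the vector field obtained by projecting the $j$-th basis vector of $\R^{4n}$ orthogonally to $E$. Then $Df=(X_1f,\dots,X_{4n}f)$ is the horizontal gradient of $f$, and $X_j$ is the horizontal gradient of the real coordinate $x_j$. Applying $D$ componentwise, we get the array $D^kf=(X_{j_1}\cdots X_{j_k}f)$, with values in $(\C^{4n})^{\otimes k}$. The sub-Laplacian and the norm of $\hill^\alpha=\hill^\alpha(G/P)$ are
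\[
\Delta_E=D^\ast D,\qquad\|f\|_\alpha=\|(1+\Delta_E)^{\alpha/2}f\|,
\]
and $\hill^\alpha$ is the completion of $C^\infty(S)$. The group $K$ preserves these norms.

The next lemma records the well-known fact that $G$ acts conformally on $E$.

\begin{lemma}\label{lem_conf}
There are real matrices $A_g(z)$ of operator norm at most $1$, depending smoothly on $(g,z)\in G\times S$, such that for all $f\in C^\infty(S)$,
\[
D(f\circ g^{-1})=\lambda_gA_g\,(Df)\circ g^{-1}.
\]
\end{lemma}
\begin{proof}
Put $w=g^{-1}z$. Then $g^{-1}\hat z=\hat wc$ for a quaternion $c$ with $|c|=\lambda_g(z)^{-1}$. Differentiating along $v\in E_z$ gives
\[
g^{-1}(0,v)=(0,v')c+\hat wc',
\]
where $v'$ and $c'$ are the derivatives of $w$ and $c$. Pairing this with $g^{-1}\hat z=\hat wc$ under $\Phi$, we find $w^\ast v'=0$. Pairing it with itself, we then find $|v|=|c||v'|$. Thus $v\mapsto\lambda_g(z)^{-1}v'$ is an isometry from $E_z$ to $E_w$. Precompose it with the projection $\R^{4n}\to E_z$, and let $A_g(z)$ be the transpose of the resulting endomorphism of $\R^{4n}$. The formula is now the chain rule.
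\end{proof}

Finally, we recall the quaternionic spherical harmonics. For integers $p\geq q\geq0$, consider the spherical harmonics of degree $p+q$, on which the unit quaternions act through right multiplication on $S$. Let $V_{p,q}$ be the isotypic component of the irreducible representation of dimension $p-q+1$. The spaces $V_{p,q}$ are $K$-invariant, their orthogonal sum is $L^2(S)$, and $1+\Delta_E$ acts on $V_{p,q}$ by a scalar $\nu_{p,q}$, with
\begin{equation}\label{eq_harm}
\begin{aligned}
\nu_{p,q}&=1+4pq+(4n-4)p+4nq,\\
\dim V_{p,q}&=\frac{(p-q+1)^2(p+q+2n-1)}{(2n-2)(2n-1)}\binom{p+2n-2}{2n-3}\binom{q+2n-3}{2n-3}.
\end{aligned}
\end{equation}
This is classical (see \cite{JW}). An elementary derivation is in \cite[Proposition 2.1]{ACMM}, where the indices are $(p+q,q)$ and the scalars act on the left. We shall use \eqref{eq_harm} through the bounds
\begin{equation}\label{eq_size}
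(p+1)(q+1)\leq\nu_{p,q}\leq4n(p+1)(q+1),\qquad\dim V_{p,q}\leq C(p+1)^{2n}(q+1)^{2n-3}.
\end{equation}
The component of $f$ in $V_{p,q}$ is denoted by $f_{p,q}$. Finite sums of spherical harmonics are dense in $C^\infty(S)$.

\section{Main result}

\begin{theorem}\label{thm_main}
For all $g\in G$, $b\in\R$ and $f\in C^\infty(S)$, we have
\[
\|\rho_{1+ib}(g)f\|_m\leq C(1+l(g))^{m+1/2}(1+|b|)^m\|f\|_m.
\]
In particular, \eqref{eq_JN} holds for every $\epsilon>0$.
\end{theorem}

In \cite{JN}, the result is also stated for the operators
\[
\pi_s(g)=(1+\Delta_E)^{ms/2}\rho_s(g)(1+\Delta_E)^{-ms/2}
\]
on $L^2(S)$. The two formulations are equivalent: imaginary powers of $1+\Delta_E$ are unitary, so $\|\pi_s(g)\|$ is the norm of $\rho_s(g)$ on $\hill^{m\re(s)}$.

\begin{corollary}\label{cor_main}
For all $g\in G$ and $0\leq\sigma\leq1$, we have $\|\pi_\sigma(g)\|\leq C(1+l(g))^{(m+1/2)\sigma}$.
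\end{corollary}
\begin{proof}
We follow \cite{JN}. Let $u$ and $v$ be finite sums of spherical harmonics with $\|u\|=\|v\|=1$. The function $F(s)=e^{s^2}\s{\pi_s(g)u,v}$ is entire, and it is bounded on the strip $0\leq\re(s)\leq1$. On the line $\re(s)=0$, the operator $\pi_s(g)$ is unitary by \eqref{eq_jac}, so $|F|\leq1$. On the line $\re(s)=1$, Theorem \ref{thm_main} gives $|F|\leq C(1+l(g))^{m+1/2}$, since $e^{-b^2}(1+|b|)^m$ is bounded. The three lines theorem concludes the proof.
\end{proof}

\section{Reduction to a single step}

We work with the norm
\[
N(f)=\|D^mf\|+\|f\|.
\]
By the first lemma, it is equivalent to $\|f\|_m$. This is a special case of the regularity theory of Rothschild and Stein \cite{RS}, but we shall prove it directly.

\begin{lemma}\label{lem_norm}
For $f\in C^\infty(S)$, we have $\|D^kf\|\leq C\|f\|_k$ for $0\leq k\leq m$, and $\|f\|_m\leq CN(f)$.
\end{lemma}

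The second lemma controls one step in the norm $N$, and the third controls the $L^2$-norm along the whole orbit.

\begin{lemma}\label{lem_step}
Let $l(h)\leq1$, $b\in\R$ and $0<\delta\leq1$. For $f\in C^\infty(S)$, we have
\[
N(\rho_{1+ib}(h)f)\leq(1+C\delta)N(f)+C\delta^{1-m}(1+|b|)^m\|f\|.
\]
\end{lemma}

\begin{lemma}\label{lem_weak}
Let $g\in G$ and $b\in\R$. For $f\in C^\infty(S)$, we have
\[
\|\rho_{1+ib}(g)f\|\leq C(1+l(g))^{1/2}\|f\|_m.
\]
\end{lemma}

The proofs occupy the next two sections. We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $K$ preserves $\|\cdot\|_m$, we may assume $g=a_t$ with $t\geq0$. Put
\[
k=\lfloor t\rfloor+1,\qquad h=a_{t/k},\qquad f_j=\rho_{1+ib}(h^j)f\quad(0\leq j\leq k).
\]
Apply Lemma \ref{lem_step} to $f_j$ with $\delta=1/k$, and bound $\|f_j\|$ by Lemma \ref{lem_weak}. This gives
\[
N(f_{j+1})\leq(1+C/k)N(f_j)+Ck^{m-1}(1+t)^{1/2}(1+|b|)^m\|f\|_m\qquad(0\leq j<k).
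\]
As $(1+C/k)^k\leq e^C$, the $k$ inequalities combine to
\[
N(f_k)\leq e^C\left(N(f)+Ck^m(1+t)^{1/2}(1+|b|)^m\|f\|_m\right).
\]
Now $f_k=\rho_{1+ib}(g)f$ and $k\leq1+t$, so the theorem follows from Lemma \ref{lem_norm}.
\end{proof}

\section{Proof of Lemma \ref{lem_step}}

Write $\lambda=\lambda_h$, $A=A_h$, $\tau=-mb$ and $\beta=1+|b|$. Then $\rho_{1+ib}(h)f=\lambda^{i\tau}f\circ h^{-1}$. By the Leibniz rule and Lemma \ref{lem_conf},
\begin{equation}\label{eq_chain}
D^k\big(\rho_{1+ib}(h)f\big)=\lambda^{i\tau}\sum_{j=0}^kB_{k,j}\,(D^jf)\circ h^{-1},
\end{equation}
where the matrix valued functions $B_{k,j}$ are determined by
\[
B_{0,0}=1,\qquad B_{k+1,j}=i\tau\,(D\log\lambda)\otimes B_{k,j}+DB_{k,j}+\lambda A\otimes B_{k,j-1},
\]
with $B_{k,j}=0$ unless $0\leq j\leq k$. Two facts follow by induction on $k$:
\begin{enumerate}
\item $B_{k,k}=\lambda^kA^{\otimes k}$;
\item $B_{k,j}$ is a polynomial in $\tau$ of degree at most $k-j$, whose coefficients are smooth functions of $(h,z)\in G\times S$.
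\end{enumerate}

Take $k=m$. By (1), the term $j=m$ of \eqref{eq_chain} is bounded pointwise by $\lambda^m|D^mf|\circ h^{-1}$, and the $L^2$-norm of this function is exactly $\|D^mf\|$ by \eqref{eq_jac}. By (2) and the compactness of $\{l(h)\leq1\}\times S$, the matrices $B_{m,j}$ have norm at most $C\beta^{m-j}$. Using \eqref{eq_jac} again, together with Lemma \ref{lem_norm}, we obtain
\begin{equation}\label{eq_top}
\big\|D^m\big(\rho_{1+ib}(h)f\big)\big\|\leq\|D^mf\|+C\sum_{j=0}^{m-1}\beta^{m-j}\|f\|_j.
\end{equation}

It remains to absorb the sum. For $0\leq j<m$ and $y>0$, we have
\[
\beta^{m-j}y^j\leq\delta y^m+\delta^{1-m}\beta^m.
\]
Indeed, the first term on the right suffices if $\beta\leq\delta y$, and the second suffices if $y<\beta/\delta$. Substituting $(1+\Delta_E)^{1/2}$ for $y$ by the spectral theorem, we get
\[
\beta^{m-j}\|f\|_j\leq\delta\|f\|_m+\delta^{1-m}\beta^m\|f\|\leq C\delta N(f)+\delta^{1-m}\beta^m\|f\|.
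\]
Insert this in \eqref{eq_top} and add the inequality $\|\rho_{1+ib}(h)f\|\leq e^m\|f\|$, which comes from \eqref{eq_jac}. Since $\delta^{1-m}\beta^m\geq1$, the lemma follows. \qed

\section{Two estimates from spherical harmonics}

\begin{proof}[Proof of Lemma \ref{lem_norm}]
A spherical harmonic of degree $d$, multiplied by $x_j$, is a sum of harmonics of degrees $d\pm1$. Under the unit quaternions, the linear functions form a multiple of the two-dimensional representation, so multiplication by $x_j$ also changes $p-q$ by $\pm1$, by the Clebsch--Gordan rule. Hence it maps $V_{p,q}$ into the sum of the (at most four) spaces $V_{p\pm1,q}$, $V_{p,q\pm1}$. The same is true of $X_j$, because $x_j\in V_{1,0}$ satisfies $\Delta_Ex_j=(4n-4)x_j$, and the Leibniz rule reads
\[
2X_jf=(4n-4)x_jf+x_j\Delta_Ef-\Delta_E(x_jf).
\]
On these four spaces, $1+\Delta_E$ is at most $8n\,\nu_{p,q}$ by \eqref{eq_size}. Moreover $\|X_jf_{p,q}\|^2\leq\|Df_{p,q}\|^2\leq\nu_{p,q}\|f_{p,q}\|^2$. Each space $V_{p',q'}$ receives a contribution from at most four of the functions $X_jf_{p,q}$. Therefore, for $0\leq k<m$,
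\[
\|X_jf\|_k^2\leq4\sum_{p,q}\|X_jf_{p,q}\|_k^2\leq C\sum_{p,q}\nu_{p,q}^{k+1}\|f_{p,q}\|^2=C\|f\|_{k+1}^2.
\]
Applying this repeatedly proves the first assertion.

For the second, note that $\operatorname{div}X_j=-\Delta_Ex_j=-(4n-4)x_j$, and that $\sum_jx_jX_j=0$ because $z$ is orthogonal to $E_z$. Thus $\Delta_E=\sum_jX_j^\ast X_j=-\sum_jX_j^2$. As $m=2n+1$, each component of $D\Delta_E^nf$ is, up to sign, a sum of components of $D^mf$. Hence
\[
\|f\|_m^2\leq2^m\big(\|f\|^2+\s{\Delta_E^mf,f}\big)=2^m\big(\|f\|^2+\|D\Delta_E^nf\|^2\big)\leq CN(f)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_weak}]
Since $|\rho_{1+ib}(g)f|=|f\circ g^{-1}|$, we must bound $\|f\circ g^{-1}\|$. Put $R=e^{2l(g)}$ and split $f=f'+f''$, where $f'$ is the sum of the $f_{p,q}$ with $p+1\leq R$.

If $(\phi_i)$ is an orthonormal basis of $V_{p,q}$, the function $\sum_i|\phi_i|^2$ is $K$-invariant, hence equal to the constant $\dim V_{p,q}$. Thus $|f_{p,q}|\leq(\dim V_{p,q})^{1/2}\|f_{p,q}\|$ everywhere on $S$. By the Cauchy--Schwarz inequality and \eqref{eq_size},
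\[
\sup_S|f'|^2\leq\|f\|_m^2\sum_{\substack{p+1\leq R\\ q\leq p}}\frac{\dim V_{p,q}}{\nu_{p,q}^m}
\leq C\|f\|_m^2\sum_{\substack{p+1\leq R\\ q\leq p}}\frac1{(p+1)(q+1)^4}
\leq C(1+\log R)\|f\|_m^2.
\]
Composition with $g^{-1}$ does not change the supremum, so $\|f'\circ g^{-1}\|\leq C(1+l(g))^{1/2}\|f\|_m$.

All the components of $f''$ have $\nu_{p,q}\geq p+1>R$. By \eqref{eq_jac},
\[
\|f''\circ g^{-1}\|\leq e^{m\,l(g)}\|f''\|\leq e^{m\,l(g)}R^{-m/2}\|f\|_m=\|f\|_m.
\]
The sum of the two bounds gives the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM}
J.~Ahrens, M.~G. Cowling, A.~Martini and D.~M\"uller,
Quaternionic spherical harmonics and a sharp multiplier theorem on quaternionic spheres,
\emph{Math. Z.} 294 (2020), 1659--1686; arXiv:1612.04802.

\bibitem{ACD}
F.~Astengo, M.~Cowling and B.~Di~Blasio,
The Cayley transform and uniformly bounded representations,
\emph{J. Funct. Anal.} 213 (2004), 241--269.

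\bibitem{BS}
K.~Boucher and J.~\v{S}pakula,
Sobolev spaces and uniform boundary representations,
arXiv:2306.09999.

\bibitem{BG}
H.~Brezis and T.~Gallou\"et,
Nonlinear Schr\"odinger evolution equations,
\emph{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{CCJJV}
P.-A. Cherix, M.~Cowling, P.~Jolissaint, P.~Julg and A.~Valette,
\emph{Groups with the Haagerup property},
Progress in Mathematics 197, Birkh\"auser, 2001.

\bibitem{Cowling}
M.~Cowling,
Unitary and uniformly bounded representations of some simple Lie groups,
in \emph{Harmonic analysis and group representations}, C.I.M.E. Summer Schools, Springer, 2010.

\bibitem{DF}
W.~Doeblin and R.~Fortet,
Sur des cha\^{\i}nes \`a liaisons compl\`etes,
\emph{Bull. Soc. Math. France} 65 (1937), 132--148.

\bibitem{JW}
K.~D. Johnson and N.~R. Wallach,
Composition series and intertwining operators for the spherical principal series.~I,
\emph{Trans. Amer. Math. Soc.} 229 (1977), 137--173.

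\bibitem{Julg16}
P.~Julg,
The Bernstein--Gelfand--Gelfand complex for rank one semi simple Lie groups as a Kasparov module,
arXiv:1605.07408.

\bibitem{Julg19}
P.~Julg,
How to prove the Baum--Connes conjecture for the groups $\Sp(n,1)$?,
\emph{J. Geom. Phys.} 141 (2019), 105--119.

\bibitem{JN}
P.~Julg and S.~Nishikawa,
Slow exponential growth representations of $\Sp(n,1)$ at the edge of Cowling's strip,
\emph{J. Operator Theory} 92 (2024), 283--302; arXiv:2106.10536. We refer to the arXiv version.

\bibitem{LY}
A.~Lasota and J.~A. Yorke,
On the existence of invariant measures for piecewise monotonic transformations,
\emph{Trans. Amer. Math. Soc.} 186 (1973), 481--488.

\bibitem{N20}
S.~Nishikawa,
$\Sp(n,1)$ admits a proper 1-cocycle for a uniformly bounded representation,
arXiv:2003.03769.

\bibitem{RS}
L.~P. Rothschild and E.~M. Stein,
Hypoelliptic differential operators and nilpotent groups,
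\emph{Acta Math.} 137 (1976), 247--320.

\end{thebibliography}

\end{document}
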